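\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathscr L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bg}{\mathfrak g}
\newcommand{\sw}{\mathsf w}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\sa}{\langle}
\newcommand{\da}{\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}

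\begin{document}

\title{Strichartz estimates for Schr\"odinger equations of H\"ormander type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the homogeneous dimension of a smooth H\"ormander system with a drift governs the local Strichartz estimates of the associated Schr\"odinger equation. At regular points the estimates hold, without loss and with the endpoint, whenever the osculating Lie algebra is commutative. They force the Goh condition and the indefiniteness of the Legendre--Clebsch form. If the step or the dimension is at most four, these two conditions are necessary and sufficient.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

A solution of $\p_tu-i\Delta u=F$ in $\R^n\times\R$ with $u(0)=\vf$ satisfies
\[
\|u\|_{L^q_tL^r_x}\le C\big(\|\vf\|_{L^2}+\|F\|_{L^{q'}_tL^{r'}_x}\big),\qquad \frac2q=n\Big(\frac12-\frac1r\Big),\quad q\ge2,\quad r<\infty,
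\]
see \cite{Stri,GV,Ya,KT}. Buseghin and Garofalo \cite{BG} considered the degenerate operators
\begin{equation}\label{BG}
\p_t-i\tr(Q\nabla^2)-\sa Bx,\nabla\da,
\end{equation}
where the constant matrices $Q\ge0$ and $B$ satisfy Kalman's condition. They obtained non-endpoint estimates in which a homogeneous dimension $D$ takes the place of $n$, and they pointed out the analogy with the work of Rothschild--Stein \cite{RS} and Nagel--Stein--Wainger \cite{NSW}. Those theories apply to arbitrary vector fields satisfying H\"ormander's condition \cite{Ho}, of which \eqref{BG} is one model. This leads to the question treated here: \emph{for which H\"ormander systems does the homogeneous dimension govern the Strichartz estimates?}

Let $X_0,X_1,\dots,X_m$ be smooth real vector fields near $0\in\R^n$, let $V$ be smooth and real, and set
\begin{equation}\label{L}
\cL=\p_t+i\Big(\sum_{j=1}^mX_j^\star X_j+V\Big)-X_0-\frac12\operatorname{div}X_0 .
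\end{equation}
The last term makes $\cL$ formally skew-adjoint, and replaces the weight $e^{t\tr B/2}$ of \cite{BG}. The class \eqref{L} is invariant under changes of coordinates acting on half-densities. It differs from \eqref{BG} in three respects.
\begin{itemize}
\item[(i)] There is no formula for the propagator, and freezing the coefficients produces errors of top order.
\item[(ii)] The osculating Lie algebra need not be commutative.
\item[(iii)] Waves of high frequency can be trapped in arbitrarily small sets.
\end{itemize}

Give weight $1$ to $X_1,\dots,X_m$ and weight $2$ to $X_0$. Let $\cD_k(x)$ be the span at $x$ of $X_1,\dots,X_m$ and of all iterated commutators of weight at most $k$. The field $X_0$ itself is not included.

\medskip
\noindent\textbf{Main assumption.} Throughout the paper we suppose:

\smallskip
\noindent\textbf{(H)}\quad \emph{$X_1,\dots,X_m$ are independent at $0$, each $\cD_k$ has constant rank near $0$, and $\cD_\nu(0)=\R^n$ for some $\nu$.}
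\smallskip

\noindent The least such $\nu$ is the \emph{step}. If only the bracket condition is assumed, \textbf{(H)} holds at the points of an open dense set, after rewriting $\sum X_j^\star X_j$ in an orthonormal frame of $\cD_1$.

\begin{definition}
The \emph{osculating algebra} is the graded Lie algebra $\bg=\bigoplus_k\bg_k$, where $\bg_k=\cD_k(0)/\cD_{k-1}(0)$. On it $\ad X_0$ induces a derivation $B$ of degree two. The \emph{homogeneous dimension} is $D=\sum_kk\dim\bg_k$.
\end{definition}

\begin{definition}
A pair $(q,r)$ is \emph{admissible} if $2\le q<\infty$, $2<r<\infty$ and $\frac2q=D(\frac12-\frac1r)$. For such a pair put
\[
\cS=L^\infty_tL^2_x\cap L^q_tL^r_x,\qquad \cN=L^1_tL^2_x+L^{q'}_tL^{r'}_x .
\]
We say that \emph{the Strichartz estimate holds} for $(q,r)$ if there are a neighborhood $\Omega$ of $0$ and a constant $C$ such that
\begin{equation}\label{S}
\|u\|_{\cS}\le C\|\cL u\|_{\cN}\qquad\text{for all }u\in C_0^\infty((-1,1)\times\Omega).
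\end{equation}
\end{definition}

The endpoint $q=2$ is admissible when $D>2$. By interpolation, \eqref{S} contains the estimates with different pairs on the two sides. Scaling shows that \eqref{S} is impossible when $\frac2q<D(\frac12-\frac1r)$, see Section \ref{S:B}.

\medskip
\noindent\textbf{Theorem A.} \emph{If $\bg$ is commutative, then \eqref{S} holds for every admissible pair.}
\medskip

The hypothesis means that the operator osculating $\cL$ is of the form \eqref{BG}. The step is arbitrary, and $\cL$ may be far from \eqref{BG} in every system of coordinates. The next result shows that the homogeneous dimension does not play this role for general H\"ormander systems. It involves two conditions.

\smallskip
\noindent\textbf{(G)}\quad \emph{$[X_i,X_j]\in\cD_1$ for $1\le i,j\le m$.}

\smallskip
\noindent\textbf{(LC)}\quad \emph{For every covector $\la$ annihilating $\cD_3(0)$, the matrix $\big(\sa\la,[X_i,[X_j,X_0]](0)\da\big)_{i,j=1}^m$ is either zero or indefinite.}
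\smallskip

\noindent Under \textbf{(G)} this matrix is symmetric. Indefinite means that it has eigenvalues of both signs.

\medskip
\noindent\textbf{Theorem B.} \emph{Suppose that \eqref{S} holds for one admissible pair, even with only $\|\cL u\|_{L^1_tL^2_x}$ on the right. Then \textbf{(G)} and \textbf{(LC)} hold.}

\medskip
\noindent\textbf{Theorem C.} \emph{Suppose that $\nu\le4$ or $n\le4$. The following are equivalent:
\begin{itemize}
\item[(i)] \eqref{S} holds for every admissible pair;
\item[(ii)] \eqref{S} holds for one admissible pair;
\item[(iii)] \textbf{(G)} and \textbf{(LC)} hold.
\end{itemize}}
\medskip

In particular commutativity is not necessary. For instance, with $v,y\in\R^2$ and $z\in\R$, the equation
\[
\p_tu=i\Delta_vu+v\cdot\nabla_yu+(v_1^2\pm v_2^2)\,\p_zu
\]
has $D=12$ for both signs. It satisfies all the Strichartz estimates, globally in space and time, for the minus sign, and none of them for the plus sign (Proposition \ref{P:global}). In general we have the following consequence for the Cauchy problem.

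\begin{corollary}\label{C:cauchy}
Assume \eqref{S}. For all $\vf\in L^2(\Omega)$ and $F\in\cN$ there is a weak solution of $\cL u=F$ in $(0,1)\times\Omega$, $u(0)=\vf$, with $\|u\|_{\cS}\le C(\|\vf\|_{L^2}+\|F\|_{\cN})$.
\end{corollary}

Theorems A--C are local in space, as they must be when nothing is assumed about rays that leave $\Omega$ and return. We do not classify the noncommutative systems with $\nu\ge5$ and $n\ge5$. Example \ref{E:eight} shows that \textbf{(G)} and \textbf{(LC)} do not suffice in all steps.

\subsection{Description of the paper}
Section \ref{S:mot} discusses earlier work. In Section \ref{S:prop} we prove a dispersive estimate in charts that move with the drift. Sections \ref{S:A}, \ref{S:B} and \ref{S:C} contain the proofs of Theorems A, B and C, and Section \ref{S:ex} contains examples. The known results that we use are stated in Section \ref{S:app}.

\subsection{Notation}
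A star denotes the adjoint. Pseudodifferential operators are semiclassical, with symbols in bounded subsets of $S(1)$, and $e^w$ is the Weyl quantization of $e$. A term is \emph{negligible} if it is $O(h^\infty)$ times the norm of the data. For $u$ as in \eqref{S} this norm is
\[
\mathcal R(u)=\|u\|_{L^\infty L^2}+\|\cL u\|_{\cN}.
\]
Constants do not depend on $h$ or on the choice of chart.

\section{Motivation and context}\label{S:mot}

\subsection{Singular extremals}
The characteristics of $\cL$ are the normal extremals of a control system with drift $X_0$, controlled fields $X_1,\dots,X_m$ and quadratic cost. At high frequency they can accumulate on singular extremals. The brackets in \textbf{(G)} and \textbf{(LC)} are those of the Goh and generalized Legendre--Clebsch conditions for such extremals \cite{Goh,AS}. Consider $\p_t-i\Delta_v-b(v)\cdot\nabla_y$. A Fourier transform in $y$ produces the large potential $-\omega\cdot b(v)$. A nondegenerate minimum of this potential confines the wave. Condition \textbf{(LC)} makes every critical point unstable.

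\subsection{Background}
For $m=n$, estimates like \eqref{S} go back to Staffilani--Tataru \cite{ST} and Burq--G\'erard--Tzvetkov \cite{BGT}. For $m<n$ the closest work is \cite{BG}, which rests on the explicit kernel in \cite{GL}. When $X_0=0$, Bahouri, G\'erard and Xu \cite{BGX} showed that there is no dispersion on the Heisenberg group. Substitutes on groups of step two are given in \cite{BFG,BBG}. Theorem B rules out \eqref{S} for every non-elliptic sub-Laplacian satisfying \textbf{(H)}. We know of no earlier result of the type of Theorems A and C for variable fields with $m<n$.

Several ideas come from other papers. The use of time intervals of length $h$ at frequency $1/h$ is from \cite{ST,BGT}, and the rescaling of vector fields is from \cite{NSW}. Carles \cite{Car} observed that one repulsive direction in a quadratic potential gives global Strichartz estimates. Burq, Guillarmou and Hassell \cite{BGH} compensated the logarithmic loss caused by hyperbolic trapping with a dispersive estimate for logarithmic times, and we follow this plan in Section \ref{S:C}. Their setting is negatively curved near the trapped set. Ours has conjugate points, which we treat by averaging in time. Lemma \ref{L:decay} adapts an argument of Dyatlov \cite{Dy} for normally hyperbolic trapping; see also \cite{WZ,NZ}. The coordinates in Step 1 of Section \ref{S:log} are those of Shilnikov \cite{Sh}.

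\section{The Schr\"odinger propagator in moving charts}\label{S:prop}

\subsection{Charts}
Put $Y_0=X_0$ and $a_0=1$. Let $Y_1,\dots,Y_n$ be a frame near $0$, with weights $a=(a_1,\dots,a_n)$, $a_i\ge0$, such that
\begin{equation}\label{frame}
[Y_i,Y_j]=\sum_{l\ge1,\ a_l\le a_i+a_j}c_{ij}^lY_l,\qquad 0\le i,j\le n,
\end{equation}
with smooth $c_{ij}^l$. Write $|a|=\sum_{i\ge1}a_i$, $Z_i=h^{a_i}Y_i$, $z\cdot Z=\sum_{i\ge1}z_iZ_i$, and
\[
\Theta_{x,h}(s,z)=\exp(-sZ_0)\exp(z\cdot Z)\,x .
\]

\begin{lemma}\label{L:chart}
There is $r_0>0$ such that, for $x$ near $0$, $h$ small and $|s|\le2$, the map $\Theta_{x,h}(s,\cdot)$ is a diffeomorphism on $\{|z|<r_0\}$. The pull-backs $Z_i(s,z)$, $i\ge1$, and their dual frame are bounded in $C^\infty$, uniformly in $x$ and $h$, and $Z_i(0,0)=\p_{z_i}$.

If $x=0$ and all $a_i>0$, the pull-backs converge in $C^\infty$ as $h\to0$. The limits are the left-invariant fields, in the coordinates $\exp(z\cdot Y)\exp(-sY_0)$, of the group whose structure constants are $c_{ij}^l(0)$ for $a_l=a_i+a_j$, and zero otherwise.
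\end{lemma}

\begin{proof}
The first claim holds because $\tau\mapsto\exp(\tau\cdot Y)x$ is a diffeomorphism near $\tau=0$. The structure functions of the $Z_i$ are $h^{a_i+a_j-a_l}c_{ij}^l$, with nonnegative powers of $h$. Written in the frame $Z$, the differentials of both flows in $\Theta$ solve linear differential equations with these functions as coefficients. For instance, $\p_{z_i}\exp(\theta z\cdot Z)x=\sum_l\mathsf M_{li}(\theta)Z_l$, where
\[
\mathsf M'=I-\mathsf C\mathsf M,\qquad\mathsf M(0)=0,\qquad \mathsf C_{li}=\sum_jz_jh^{a_i+a_j-a_l}c_{ji}^l .
\]
The coefficients are bounded in $C^\infty$ and $\mathsf M(1)=I+O(z)$, which gives the bounds. In the last case the coefficients converge to those of the same equations on the group.
\end{proof}

By a \emph{chart} we mean the map $(s,z)\mapsto(t_0+hs,\Theta_{x,h}(s,z))$. It turns $h(\p_t-X_0)$ into $\p_s$. By the lemma, its spatial Jacobian is comparable to $h^{|a|}$, and transitions between overlapping charts with the same $h$ are bounded in $C^\infty$.

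In this section and in Sections \ref{S:A} and \ref{S:C} we are in one of two cases.

\smallskip
\noindent\underline{Case I}: \emph{$\bg$ is commutative.} Then $\bg_{2k}=0$ and $\bg_{2k+1}=B^k\bg_1$. Choose $Y_i=(\ad X_0)^{a_i}X_{j(i)}$ so that the fields with $a_i\le k$ form a frame of $\cD_{2k+1}=\cD_{2k+2}$. Then \eqref{frame} holds. Put $n'=n$.

\smallskip
\noindent\underline{Case II}: \emph{$\nu=4$ and \textbf{(G)} holds.} Choose coordinates $x=(v,y)$ in which $\cD_1$ is spanned by the $\p_{v_j}$, and write $X_0=b_0\cdot\p_v-b\cdot\p_y$. After a linear change, $y=(y',y'')$, where $\p_vb'(0)$ is onto and $\p_vb''(0)=0$. Let the $Y_i$ be the coordinate fields, with weight $0$ for $v$ and $1$ for $y$. Let $n'$ be the number of the variables $(v,y')$.

\smallskip
In both cases we split $z=(z',z'')$ and $\zeta=(\zeta',\zeta'')$ with $z',\zeta'\in\R^{n'}$. We have
\[
D':=\sum_{1\le i\le n'}(2a_i+1)=D-4(n-n'),\qquad \frac D2=|a|+n-\frac{n'}2 .
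\]
In a chart we take norms with respect to $ds$ and $d\mu=h^{n'/2-n}dz$, which are comparable to $h^{-1}dt$ and $h^{-D/2}dx$. Changing to the latter measures, and replacing $\cL$ by $h\cL$, multiplies both sides of \eqref{S} by $h^{-D/4}$.

We transfer functions to the chart as half-densities, using the normalized Jacobian $h^{-|a|}|\det d_z\Theta|$. Then
\[
h\cL=\p_s+\frac ihp^w,\qquad p=p_0+O(h^2)\ \text{ real},\qquad p_0(s,z,\zeta)=\sum_{j=1}^m\sa\zeta,X_j(s,z)\da^2,
\]
where $X_j(s,z)$ is the pull-back of $X_j$. The substitute for the positivity of the Gramian in \cite{BG} is
\begin{equation}\label{gram}
\int_0^1p_0(s,z,\zeta)\,ds\ge c|\zeta|^2,
\end{equation}
valid for all $z,\zeta$ in Case I, and for $z=0$, $\zeta''=0$ in Case II. Indeed, $\p_s^kX_j(s,z)$ is the pull-back of $(-h\ad X_0)^kX_j$. By the choice of frame, if $|\zeta|=1$, one of the functions $s\mapsto\sa\zeta,X_j(s,z)\da$ has a derivative of order between $0$ and $\nu$ that is bounded below at $s=0$. As these functions are bounded in $C^\infty$, \eqref{gram} follows.

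\subsection{The dispersive estimate}
Cut off $p$ without changing it on $\{|z|\le r_0/2,\ |\zeta|\le1\}$, and let $U(s,s')$ be the resulting unitary propagator.

\begin{proposition}\label{P:disp}
There is $\ve_0>0$ such that, if $A$ is microsupported in $\{|z|\le r_0/3,\ |\zeta|\le\ve_0\}$, then
\[
\|U(s,s')A\|_{L^1(\mu)\to L^\infty}\le C(s-s')^{-D'/2},\qquad 0\le s'<s\le1 .
\]
\end{proposition}

\begin{proof}
Let $\|f\|_{L^1(dz)}=1$, $w(s)=U(s,s')Af$ and $\sigma=s-s'$. Since $p_0$ is quadratic in $\zeta$, the relevant bicharacteristics move by $O(\ve_0)$ and stay in $|\zeta|\le C\ve_0$. So $w$ is negligible for $|z|\ge r_0/2$, and solves $\cL w=O(h^\infty)$. To estimate $w$ at $(s,z)$, pass to the chart with time origin $s'$ and center $x=\Theta(s',z)$. The point becomes $(\sigma,0)$.

Let $\phi_h$ solve $\p_s\phi_h+p_0(s,z,\p_z\phi_h)=0$ with $\phi_h(0,z,\zeta)=z\cdot\zeta$ in this chart. For small $\zeta$ the solution exists up to time $1$ and is bounded in $C^\infty$, because the characteristics are $C^1$-close to constants. The WKB construction gives
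\[
w(\sigma,0)=h^{-n}\iint e^{i(\phi_h(\sigma,0,\zeta)-z\cdot\zeta)/h}\alpha(\zeta)\,w_0(z)\,d\zeta\,dz+O(h^\infty).
\]
Here $w_0$ is the initial value cut off near $0$, so $\|w_0\|_{L^1}\le C$, and $\alpha$ is bounded in $C_0^\infty(|\zeta|\le C\ve_0)$.

Write $\sigma^az=(\sigma^{a_i}z_i)_i$. Then $\Theta_{x,h}(\sigma s,\sigma^az)=\Theta_{x,\sigma h}(s,z)$. In the original variables, $\Psi=\phi_h/h$ solves $(\p_t-X_0)\Psi+\sum(X_j\Psi)^2=0$, an equation that does not contain $h$. Comparing initial data, we get
\[
\frac{\phi_h(\sigma,0,\zeta)}h=\frac{\Phi(\theta)}{\sigma h},\qquad \theta=\sigma^{a+1}\zeta,\qquad\Phi(\theta)=\phi_{\sigma h}(1,0,\theta).
\]
Now $\Phi(\theta)=-\int_0^1p_0(s,0,\theta)ds+O(|\theta|^3)$, with $p_0$ taken in the chart of scale $\sigma h$. By \eqref{gram}, $\p^2_{\theta'}\Phi\le-cI$ on a fixed ball. Hence, for a fixed cutoff $\chi$ on that ball,
\[
\Big|\int e^{i(\Phi(\theta)-\ell\cdot\theta')/(\sigma h)}\chi(\theta')\,d\theta'\Big|\le C(\sigma h)^{n'/2}\qquad\text{for all }\ell\in\R^{n'}.
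\]
Fix $\zeta''$ and expand $\alpha$ in a Fourier integral in $\zeta'$. This only changes $\ell$. We conclude that
\[
|w(\sigma,0)|\le Ch^{-n}\sigma^{-\sum_{i\le n'}(a_i+1)}(\sigma h)^{n'/2}=Ch^{n'/2-n}\sigma^{-D'/2}.\qedhere
\]
\end{proof}

Fix $\ve\ll\ve_0$. Let $A$ be microsupported in $\{|z|\le r_0/4,\ |\zeta|\le C\ve\}$, and put $W(s)=U(s,0)A$ for $0\le s\le1$. By Egorov's theorem, Proposition \ref{P:disp} applies to $W(s)W(s')^\star$ when $s>s'$, and by taking adjoints also when $s<s'$. Since $D'\le D$, the theorem of Keel and Tao gives
\begin{equation}\label{KT}
\|Wf\|_{\cS}\le C\|f\|_2,\qquad\Big\|\int_{s'\lessgtr s}W(s)W(s')^\star F(s')\,ds'\Big\|_{\cS}\le C\|F\|_{\cN}.
\end{equation}

\subsection{Dyadic decomposition}
Let $\chi_*$ be a cutoff with small support, equal to $1$ near $0\in\R^n$. For $\beta(\xi)=\int e^{i\tau\cdot\xi}\check\beta(\tau)d\tau$ in $C_0^\infty(\R^n)$, define
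\[
\beta_hu(x)=\int\check\beta(\tau)\,\chi_*(h^{a+1}\tau)\,u\big(\exp(h\tau\cdot Z)x\big)\,d\tau .
\]
In a chart, $\exp(h\tau\cdot Z)z=z+h\mathsf N(z,h\tau)\tau$ with $\mathsf N$ bounded in $C^\infty$. Expanding $\mathsf N$ in its second argument shows that $\beta_h$ is a pseudodifferential operator, whose kernel is negligible off the diagonal. Its symbol is $\beta(\xi)$, where $\xi_i=\sa\zeta,Z_i(s,z)\da$, plus an asymptotic series of lower order terms built from derivatives of $\beta$ at $\xi$. We call $\xi$ the \emph{momentum}.

Take $\psi\in C_0^\infty(|\xi|<\ve)$ equal to $1$ near $0$, and put $\beta(\xi)=\psi(\xi)-\psi(2^{a+1}\xi)$. Then $\beta_h=\psi_h-\psi_{2h}$, so $u=\psi_{h_0}u+\sum\beta_hu$, the sum being over dyadic $h<h_0$. Let $\tilde\beta\in C_0^\infty(\R^n\setminus0)$ equal $1$ on a sufficiently large annulus containing $\supp\beta$.

\begin{lemma}\label{L:sum}
Estimate \eqref{S} follows if, for all small $h$ and all $u$ as in \eqref{S},
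\begin{equation}\label{dyadic}
\|\beta_hu\|_{L^qL^r}\le C\big(\|\tilde\beta_h\cL u\|_{\cN}+\|\tilde\beta_hu\|_{L^1L^2}+h\,\mathcal R(u)\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\beta_h=\tilde\beta_h\beta_h+O(h^\infty)$. By the dual of Lemma \ref{L:LP} and Minkowski's inequality,
\[
\|u\|_{L^qL^r}^2\le C\sum_h\|\beta_hu\|^2_{L^qL^r}+C\|u\|^2_{L^\infty L^2}.
\]
Lemma \ref{L:LP} also gives $\sum_h\|\tilde\beta_hF\|_{\cN}^2\le C\|F\|^2_{\cN}$, and the same bound in $L^1L^2$. Hence $\|u\|_{\cS}\le C\mathcal R(u)$. Since $\cL$ is skew-adjoint, $\|u\|^2_{L^\infty L^2}\le2\|u\|_{\cS}\|\cL u\|_{\cN}$, and \eqref{S} follows.
\end{proof}

\section{Proof of Theorem A}\label{S:A}

A \emph{ray} is a bicharacteristic $(z(s),\zeta(s))$, $0\le s\le1$, of $p_0$ in a chart, with $|z(0)|\le r_0/4$. Its \emph{position} is $x(s)=\Theta(s,z(s))$. We call a compact set $K\subset\{0<|\xi|\le2\ve\}$ \emph{escaping} if there is $\delta>0$ such that, for small $h$, every ray whose momentum meets $K$ satisfies $\max|x(s)|\ge2\delta$. Note that $|\dot\zeta|\le C|\zeta|^2$, so the size of the momentum changes by a bounded factor along such rays.

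\begin{proposition}\label{P:esc}
In Case I or II, let $\beta^0$ be supported in $\supp\beta$ and in the interior of an escaping set. If $\Omega\subset\{|x|<\delta\}$, then \eqref{dyadic} holds with $\beta^0$ in place of $\beta$.
\end{proposition}

\begin{proof}
Work in one chart, and let $\mathcal C=\{0\le s\le1,\ |z|\le r_0/8\}$ and $\mathcal C^*=\{0\le s\le 1,\ |z|\le r_0/2\}$. Consider the initial points of the rays that meet $\{|z|\le r_0/8,\ \xi\in\supp\beta^0\}$. Cover them by a bounded number of small balls, each with a time $s_k$ at which all rays issued from it have $|x(s_k)|>3\delta/2$. Choose $A_k$ microsupported in these balls, with $\sum A_kA_k^\star$ elliptic at all the initial points, and put $W_k(s)=U(s,0)A_k$.

The function $w_k(s)=W_k(s)W_k(s)^\star u(s)$ is negligible at $s=s_k$, by Egorov's theorem and the support condition on $u$. Therefore, up to negligible terms,
\[
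w_k(s)=\int_{s_k}^sW_k(s)W_k(s')^\star\,(\tilde\beta_h\,h\cL u)(s')\,ds'.
\]
By ellipticity, on $\mathcal C$ we have $\beta^0_hu=R(s)\sum w_k(s)$ up to negligible terms. Here $R(s)$ is compactly microsupported, hence bounded on $L^r$. So \eqref{KT} gives, in the original variables,
\[
\|1_{\mathcal C}\beta_h^0u\|_{L^qL^r}\le C\|1_{\mathcal C^*}\tilde\beta_h\cL u\|_{\cN}+O(h^\infty)\mathcal R(u).
\]
For each $t_0\in h\mathbb Z\cap[-2,2]$, choose as centers a maximal $cr_0$-separated set for the Riemannian metric in which the $Z_i$ are orthonormal. By Lemma \ref{L:chart}, after decreasing $r_0$, the cells $\mathcal C$ cover and the cells $\mathcal C^*$ have bounded overlap. There are $O(h^{-C})$ of them. Now square and sum, using Minkowski's inequality and $q,r\ge2\ge q',r'$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We show that in Case I every compact $K\subset\{0<|\xi|\le2\ve\}$ is escaping. Along a ray with $|\zeta(0)|=\varrho\le C\ve$ we have $z(s)=z(0)+O(\varrho)$ and $\zeta(s)=\zeta(0)+O(\varrho^2)$. By \eqref{gram}, $p_0\ge c\varrho^2$ at some point of the ray. Now
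\[
\dot x=2\sum_j\sa\zeta,X_j(s,z)\da X_j(x)-hX_0(x),\qquad \ddot x=O(\varrho+h),
\]
and the $X_j$ are independent. So $|\dot x|\ge c\varrho-Ch$ at that point. For small $h$ the oscillation of $x(s)$ is then at least $c'\varrho$. The theorem follows from Proposition \ref{P:esc} and Lemma \ref{L:sum}.
\end{proof}

\section{Proof of Theorem B}\label{S:B}

Take a frame adapted to the filtration $\cD_k$, with $Y_j=X_j$ for $j\le m$, and give weight $k/2$ to the fields representing $\bg_k$. Then \eqref{frame} holds and $|a|=D/2$. By Lemma \ref{L:chart}, in the chart centered at $0$ the operator $h\cL$ converges to
\[
\cL_0=\mathsf T-i\sum_jX_j^2
\]
on the graded group $\mathbb G$ with Lie algebra $\R\mathsf T\oplus\bg$. Here $\mathsf T=\p_s$ has degree two and $\ad\mathsf T=-B$ on $\bg$. For a fixed test function in the chart, $\|u\|_{L^qL^r}$ has size $h^{1/q+D/(2r)}$ and $\|\cL u\|_{L^1L^2}=O(h^{D/4})$. Thus $\frac2q\ge D(\frac12-\frac1r)$ is necessary for \eqref{S}. For an admissible pair we obtain in the limit
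\begin{equation}\label{model}
\|u\|_{L^q_sL^r_z}\le C\|\cL_0u\|_{L^1_sL^2_z}
\end{equation}
for all smooth $u$ supported near the identity.

The first-layer coordinates $v_j=z_j$, $j\le m$, and the time $s$ are homomorphisms $\mathbb G\to\R$. Hence $X_iv_j=\delta_{ij}$, $\mathsf Tv_j=X_js=0$ and $\mathsf Ts=1$. If one of the two conditions fails, we construct a confined solution of $\cL_0w=0$.

\smallskip
\noindent\underline{Failure of \textbf{(G)}}. Take $\la\ne0$ in $\bg_2^*$, extended by zero on $\mathsf T$ and on the other layers. The matrix $\Gamma_{ij}=\la([X_i,X_j])$ is skew and nonzero. For $\Phi=\la\circ\log$, the Campbell--Hausdorff formula gives $X_j\Phi=\frac12\sum_i\Gamma_{ij}v_i$ and $\mathsf T\Phi=0$. With $|\Gamma|=(\Gamma^\star\Gamma)^{1/2}$, a direct computation shows that $\cL_0w=0$ for
\[
w=\exp\Big(i\Phi-\tfrac i2s\tr|\Gamma|-\tfrac14\sa|\Gamma|v,v\da\Big).
\]

\noindent\underline{Failure of \textbf{(LC)} when \textbf{(G)} holds}. There is $\la\in\bg_4^*$, extended by zero, for which $\Gamma_{ij}=\frac12\la([X_i,[X_j,\mathsf T]])$ is nonzero and nonnegative. The space $\bg_1$ is commutative, and $\mathfrak m=\R\mathsf T\oplus\bigoplus_{k\ge3}\bg_k$ is an ideal with $\la([\mathfrak m,\mathfrak m])=0$. Write the points of $\mathbb G$ as $\exp(Y)\exp(v\cdot X)$ with $Y\in\mathfrak m$, and put $\Phi=\la(Y)$. Then $X_j\Phi=0$ and $\mathsf T\Phi=\la(e^{\ad v\cdot X}\mathsf T)=\sa\Gamma v,v\da$. So $\cL_0w=0$ for
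\[
w=\exp\Big(i\Phi-is\tr\Gamma^{1/2}-\tfrac12\sa\Gamma^{1/2}v,v\da\Big).
\]

In both cases, after an orthogonal change of $X_1,\dots,X_m$, the range of $\Gamma$ is the space of the variables $v'=(v_1,\dots,v_\ell)$, with $\ell\ge1$. Then $X_jw=0$ for $j>\ell$, and $|w|+|X_jw|\le Ce^{-c|v'|^2}$. Let $w_\Lambda$ be $w$ composed with the group dilation by $\Lambda$, so that $\cL_0w_\Lambda=0$. Take a cutoff $\chi_0$ equal to $1$ near the identity, and put $\chi=\chi_0-\sum_{j\le\ell}v_jX_j\chi_0$. Then $X_j\chi=O(|v'|)$ for $j\le\ell$. Consequently
\[
|\cL_0(\chi w_\Lambda)|=\Big|(\cL_0\chi)w_\Lambda-2i\sum_{j\le\ell}X_j\chi\,X_jw_\Lambda\Big|\le C(1+\Lambda|v'|)e^{-c\Lambda^2|v'|^2}
\]
on a fixed compact set, and the left side vanishes elsewhere. Inserting $\chi w_\Lambda$ in \eqref{model} gives $\Lambda^{-\ell/r}\le C\Lambda^{-\ell/2}$. This is false for large $\Lambda$, because $r>2$. \qed

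\section{Proof of Theorem C}\label{S:C}

In view of Theorem B, we must prove that (iii) implies (i). Assume \textbf{(G)} and \textbf{(LC)}. If $\bg$ has no layer of even degree it is commutative, and Theorem A applies. This covers $\nu\le3$. It also covers $n\le4$, by the next lemma.

\begin{lemma}
If \textbf{(G)} and \textbf{(LC)} hold and $\bg$ has a nonzero even layer, then $n\ge5$.
\end{lemma}

\begin{proof}
Let $\bg_{2k}$ be the first such layer, so $k\ge2$. Since $\bg_l=[\bg_1,\bg_{l-1}]+B\bg_{l-2}$, we have $\bg_{2j+1}=B^j\bg_1$ for $j<k$, and $\bg_{2k}=[\bg_1,B^{k-1}\bg_1]$. For $0\ne\la\in\bg_{2k}^*$, the form $\Gamma(X,Y)=\la([X,B^{k-1}Y])$ on $\bg_1$ is therefore nonzero. As $\bg_{2k-2}=0$ and $B$ is a derivation,
\[
\Gamma(X,Y)=(-1)^j\la([B^jX,B^{k-1-j}Y]),\qquad 0\le j<k .
\]
So each $\bg_{2j+1}$ with $j<k$ has dimension at least $\operatorname{Rank}\Gamma$, and $n\ge k\operatorname{Rank}\Gamma+1$. The rank is at least two for $k=2$, by \textbf{(LC)}, and for $k=3$, since $\Gamma$ is then skew. For $k\ge4$, rank one suffices.
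\end{proof}

We are left with Case II, where $D'<D$. Since $\cD_4=\R^n$, condition \textbf{(LC)} says that
\begin{equation}\label{saddle}
\p_v^2(\omega''\cdot b'')(0)\ \text{ is indefinite for every }\omega''\ne0 .
\end{equation}

\subsection{Reduction to a neighborhood of an equilibrium}
We now use the fixed coordinates $s=t/h$ and $z=(v,y/h)$, with dual variables $\zeta=(\eta,\omega)$. Here the momentum is $\zeta$, and
\[
h\cL=\p_s+\frac ihp^w,\qquad p=H+O(h),\qquad H=\sa Q(v,y)\eta,\eta\da+b(v,y)\cdot\omega,\qquad Q>0 .
\]
Symbols will be functions of $(v,y,\eta,\omega)$. Their Poisson bracket is the bracket in $(v,\eta)$, up to $O(h)$. Cut off $p$ in these variables, without changing it for $x$ near $0$ and $|\zeta|\le1$, and put $U(s)=e^{-isp^w/h}$. On unit scales the present coordinates are related to the moving charts by maps bounded in $C^\infty$. So the proof of Proposition \ref{P:disp} applies, and that proposition and \eqref{KT} hold for $U(s)A$ whenever $A$ is microsupported where $x$ is near $0$ and $|\zeta|\le C\ve$.

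Let $\kappa^t$ be the Hamiltonian flow of $H$ on $T^*\R^n$, with $y$ frozen as a parameter. It preserves $\omega$. If $y$ is frozen at its initial value, $\kappa^t$ differs from the flow of $p$ by $O(he^{C|t|})$, and the same is true of any fixed number of derivatives.

Put $\mathcal Z=\{\eta=0,\ \omega'=0\}$. A compact set $K\subset\{|\zeta|\le2\ve\}$ disjoint from $\mathcal Z$ is escaping. Otherwise a sequence of rays would converge to a trajectory of $\kappa^t$ that meets $K$, with $y=0$ and $v\equiv0$. This forces $\eta=0$ and $\omega\cdot\p_vb(0)=0$, that is, $\zeta\in\mathcal Z$.

It remains to work near a point $\rho_0$ given by $(v,y,\eta,\omega)=(0,0,0,\omega_0)$, where $(0,\omega_0)\in\mathcal Z\cap\supp\beta$. This point is an equilibrium for the variables $(v,y,\eta,\omega)$.

\begin{proposition}\label{P:trap}
There is a neighborhood $\mathcal U$ of $\rho_0$ with the following property. If $w$ and $f=(\p_s+\frac ihp^w)w$ vanish for $|s|\ge1/h$ and are microlocalized in a compact subset of $\mathcal U$, then $\|w\|_{L^qL^r}\le C\|f\|_{\cN}$ up to negligible terms.
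\end{proposition}

\begin{proof}[Proof of Theorem C, assuming Proposition \ref{P:trap}]
Consider the symbol
\[
e=\chi_0(x)\,\chi_1\big(H-b(0,y)\cdot\omega\big)\,\chi_2(\omega).
\]
Here $\chi_1$ and $\chi_2$ have small supports and equal $1$ near $0$ and $\omega_0$ respectively, while $\chi_0=1$ near $\{|x|\le\delta\}$ and is supported in $\{|x|<2\delta\}$. On $\supp\chi_0$ the argument of $\chi_1$ is $\sa Q\eta,\eta\da+O(\delta)$. Hence, for small $\delta$, the symbol $e$ is supported in $\mathcal U$, and $e=1$ near $\{|x|\le\delta\}\times\mathcal V$. Here $\mathcal V$ is a neighborhood of $(0,\omega_0)$ independent of $\delta$. Moreover $\{p,e\}=O(h)$ near $\{|x|\le\delta\}$.

Thus, for $\Omega\subset\{|x|<\delta\}$, the function $w=e^wu$ satisfies
\[
(\p_s+\tfrac ihp^w)w=e^w\tilde\beta_h\,h\cL u+hR\tilde\beta_hu
\]
up to negligible terms, with $R$ bounded on $L^2$ and microsupported in $\mathcal U$. Proposition \ref{P:trap} now gives \eqref{dyadic} for any piece of $\beta$ supported in $\mathcal V$. Finitely many sets $\mathcal V$ cover $\mathcal Z\cap\supp\beta$, and Proposition \ref{P:esc} applies to the remaining piece. We choose $\delta$ last, and conclude by Lemma \ref{L:sum}.
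\end{proof}

Let $0\le\chi\le1$ be supported in a small neighborhood of $\rho_0$, and let $\mathcal U$ be the interior of $\{\chi=1\}$. Let $A=A^\star$ be as in \eqref{KT}, and microlocally equal to the identity on a much larger neighborhood. With the anti-Wick quantization \eqref{aw}, define
\[
M=\chi^{aw}U(1),\qquad Tg(s)=U(s)Ag\quad(0\le s\le1).
\]
Then $M$ is a contraction of $L^2$. The next two lemmas hold if $\supp\chi$ and $h$ are small enough.

\begin{lemma}\label{L:decay}
$\|M^j\|\le\frac12$ for $j\ge C\log(1/h)$.
\end{lemma}

\begin{lemma}\label{L:log}
There is $c_0>0$ such that $\|TM^jT^\star\|_{L^{q'}L^{r'}\to L^qL^r}\le Ce^{-cj}$ for $0\le j\le N=[c_0\log(1/h)]$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P:trap}]
Let $f_k(s)=f(k+s)$ for $0\le s\le1$. Up to negligible terms, $w(k+1)=M(w(k)+T^\star f_k)$, so
\[
w(k)=\sum_{l<k}M^{k-l}T^\star f_l .
\]
On $[k,k+1]$ the function $w$ is $Tw(k)$ plus a Duhamel term controlled by \eqref{KT}. Since $q'\le2\le q$, two bounds suffice. The first is that the matrix $(TM^{k-l}T^\star)_{k>l}$ maps $\ell^2(L^{q'}L^{r'})$ to $\ell^2(L^qL^r)$. The second, which handles forcing in $L^1L^2$, is
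\begin{equation}\label{second}
\sum_{j\ge0}\|TM^jg\|_{L^qL^r}^2\le C\|g\|_2^2 .
\end{equation}

Put $M^{(j)}=M^j$ and $M^{(-j)}=(M^\star)^j$ for $j\ge0$. A unitary dilation of $M$ and Lemma \ref{L:log} give
\[
\Big\|\sum_{j=0}^NM^jT^\star F_j\Big\|_2^2\le\sum_{j,k=0}^N\sa TM^{(j-k)}T^\star F_j,F_k\da\le C\sum_j\|F_j\|^2_{L^{q'}L^{r'}} .
\]
The same holds for $M^\star$, whence by duality $\sum_{j\le N}\|TM^jg\|^2_{L^qL^r}\le C\|g\|_2^2$. By Lemma \ref{L:decay}, $\|M^{kN}\|\le Ce^{-ck}$, and \eqref{second} follows.

Now split the matrix into $N\times N$ blocks. The diagonal blocks are bounded by Lemma \ref{L:log}. A block at distance $k\ge1$ from the diagonal is the product of a column $(TM^j)_j$, the operator $M^{(k-1)N}$, and a row $(M^{N-l}T^\star)_l$. Its norm is at most $Ce^{-ck}$, and the first bound follows.
\end{proof}

\subsection{Proof of Lemma \ref{L:decay}}
At $\rho_0$ the linearized equation for $v$, with $(y,\omega)$ fixed, is
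\[
\ddot v=-2Q(0)\,\p_v^2(\omega_0\cdot b)(0)\,v .
\]
By \eqref{saddle} the linearized flow has nonzero real eigenvalues $\pm\la_i$, which are semisimple. Its other eigenvalues are imaginary.

Regard $\kappa=\kappa^1$ as a map of the variables $(v,y,\eta,\omega)$. Let $\vf_-$ and $\vf_+$ be vector-valued defining functions of its local center-unstable and center-stable manifolds. They can be taken of class $C^k$ with $k$ as large as we wish. The estimates below use a number of derivatives depending only on $n$. In bases of eigenvectors, invariance gives
\[
\vf_-\circ\kappa=c_-\vf_-,\qquad\vf_+\circ\kappa^{-1}=c_+\vf_+
\]
near $\rho_0$, with matrices satisfying $\|c_\pm\|\le\theta<1$. The stable and unstable spaces are dual for the symplectic form. So some components $\phi_\pm$ of $\vf_\pm$ satisfy $\{\phi_-,\phi_+\}\ge c>0$ near $\rho_0$, after a change of sign if necessary. Extend all these functions with compact support, keeping $\|c_\pm\|\le\theta$.

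Egorov's theorem gives
\[
\vf_-^wM=Mc_-^w\vf_-^w+O(h),\qquad\vf_+^wM^\star=M^\star c_+^w\vf_+^w+O(h),
\]
and $\|c_\pm^w\|\le\theta+o(1)$. Let $j\ge C\log(1/h)$, and put $f_1=M^jf$ and $g_1=(M^\star)^jg$ for unit vectors $f,g$. Iterating, we find $\phi_-^wf_1=O(h)$ and $\phi_+^wg_1=O(h)$.

Take a real $\psi\in C_0^\infty(\R)$ with $\psi(0)=1$, and let $\Psi$ be a primitive of $\psi^2$. Fix a small $\tau>0$ and put $\psi_\tau=\psi(\phi_+/\tau)$, $\Psi_\tau=\Psi(\phi_+/\tau)$. Since $1-\psi_\tau$ is a multiple of $\phi_+$, we have $g_1=\psi_\tau^wg_1+o(1)$ as $h\to0$. Also $\{\phi_-,\Psi_\tau\}\ge c\psi_\tau^2/\tau$ near $\supp\chi$, where $f_1$ is microlocalized. By G\aa rding's inequality,
\[
\frac c\tau\|\psi_\tau^wf_1\|^2\le\frac1h\big|\sa[\phi_-^w,\Psi_\tau^w]f_1,f_1\da\big|+o(1)\le C+o(1),
\]
with $C$ independent of $\tau$. Hence $|\sa M^{2j}f,g\da|=|\sa f_1,g_1\da|\le C\sqrt\tau+o(1)$. This is at most $\frac12$ if $\tau$, and then $h$, are small. \qed

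\subsection{Proof of Lemma \ref{L:log}}\label{S:log}
The case $j=0$ is \eqref{KT}, so let $j\ge1$. By Egorov's theorem and induction,
\[
M^j=U(j)\chi_j^{aw}+O(he^{Cj}),\qquad\chi_j=\prod_{i=1}^j\chi\circ\kappa^i .
\]
For small $c_0$ the error is $O(e^{-j})$, and it is harmless because $T$ is bounded. Up to a unimportant complex conjugation, we must therefore estimate
\begin{equation}\label{form}
(2\pi h)^{-n}\int\chi_j(\rho)\int_0^1\!\!\int_0^1f(s,\rho)\,\overline{g(t,\rho)}\,ds\,dt\,d\rho,
\end{equation}
where $f(s,\rho)=\sa F(s),U(s)A\phi_\rho\da$, $g(t,\rho)=\sa G(t),U(t)AU(j)\phi_\rho\da$, and $F,G$ have norm one in $L^{q'}L^{r'}$. The trajectories issued from $\supp\chi_j$ stay near $\rho_0$, in the variables $(v,y,\eta,\omega)$, for times in $[0,j+1]$.

Let $\la_0$ be the smallest positive $\la_i$. We fix a small $\gamma>0$ depending only on $\la_0$ and $n$. We then choose $\supp\chi$, and finally $c_0$. Below, $C_n$ depends only on $n$.

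\medskip
\noindent\underline{Step 1: coordinates on long trajectories.}
Place the origin of $T^*\R^n$ at $z=0$, $\zeta=(0,\omega_0)$. Write the equations of $\kappa^t$ as $\dot\rho=L\rho+E(\rho)$, where $L$ is the linearization at $\rho_0$. The field $E$ depends only on $(v,\eta,\omega)$ and the parameter $y$. Modify it away from $\rho_0$ so that $dE$ is globally small and $d^2E$ is bounded. Let $\Pi^u$ be the spectral projection of $L$ for its positive eigenvalues, and $\Pi^{cs}=I-\Pi^u$. Since $\p_vb''(0)=0$, both $L$ and $\Pi^u$ involve only $\rho'=(z',\zeta')$. Put
\[
\sw=\Pi^{cs}\rho+\Pi^u\kappa^j\rho,\qquad\cJ(\rho)=|\det\p\sw/\p\rho| .
\]
A trajectory with given $\sw$ is a solution of
\[
\rho(t)=e^{tL}\Pi^{cs}\sw+e^{(t-j)L}\Pi^u\sw+\int_0^te^{(t-\tau)L}\Pi^{cs}E(\rho(\tau))d\tau-\int_t^je^{(t-\tau)L}\Pi^uE(\rho(\tau))d\tau .
\]
If $dE$ is small enough, the right side is a contraction, uniformly in $j$, for each of the norms $\sup_{[0,j]}e^{-\alpha t}|\rho(t)|$ with $\alpha\in\{\gamma,2\gamma,\la_0/2\}$. So $\rho\mapsto\sw$ is a diffeomorphism. Differentiating the equation and using the three norms in turn, we get for $0\le t\le j+1$
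\begin{equation}\label{shil}
|\p_\sw\rho(t)|\le Ce^{\gamma t},\qquad|\p^2_\sw\rho(t)|\le Ce^{2\gamma t},\qquad|\p_\sw\rho(0)\,\Pi^u|\le Ce^{-\la_0j/2}.
\end{equation}
In particular
\begin{equation}\label{J}
\cJ\ge ce^{\la_0j/2}.
\end{equation}
Since $\p\rho/\p\sw$ is bounded, Jacobi's identity for complementary minors shows that every minor of $\p\sw/\p\rho$ is $O(\cJ)$.

\medskip
\noindent\underline{Step 2: conjugate times.}
Let $z_t(\rho)$ be the position component of $\kappa^t\rho$. For fixed $(y,\zeta'')$, the variables $\rho'$ evolve by a Hamiltonian flow on $\R^{2n'}$ that does not involve $z''$. For $t,s\in[0,1]$ put
\[
\Delta(t,s,\rho)=\det\frac{\p(z'_{j+t},z'_s)}{\p\rho'},\qquad\pi(t,s,\rho)=\psi\Big(\frac{\Delta}{\sigma\cJ}\Big),\qquad\sigma=e^{-\gamma j}.
\]
Here $\psi\in C_0^\infty(-2,2)$, $0\le\psi\le1$, and $\psi=1$ on $[-1,1]$. We claim that, for $\rho\in\supp\chi_j$,
\begin{equation}\label{pi}
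\int_0^1|\p_t\pi|\,dt+\int_0^1|\p_s\pi|\,ds\le C,\qquad\iint\pi^2\,ds\,dt\le C\sigma^{c}.
\end{equation}

Call a form on $\R^{2n'}$ \emph{Lagrangian} if it is a product of $n'$ covectors whose common kernel is Lagrangian. The form $\alpha_t(\rho)=\bigwedge_{i\le n'}d_{\rho'}z_{t,i}$ is of this kind. If $S$ is the symplectic matrix $\p(\kappa^j\rho)'/\p\rho'$, then
\[
\Delta=S^*\alpha_t(\kappa^j\rho)\wedge\alpha_s(\rho),
\]
where $S^*$ denotes the pull-back.

We first show that $t\mapsto\alpha_t(\rho_0)\wedge\alpha$ does not vanish identically, for any Lagrangian form $\alpha$. Otherwise, on some interval there is a smooth nonzero curve $\varrho(t)$ in $\ker\alpha$ such that $\varpi=e^{tL}\varrho$ is vertical, meaning that its $z'$ component vanishes. The vertical space and $\ker\alpha$ are Lagrangian. So the symplectic products of $\varpi$ with $\dot\varpi$ and with $e^{tL}\dot\varrho$ vanish, and hence so does its product with $L\varpi$. On vertical vectors this last product is $\pm2\sa Q\eta,\eta\da$. Thus the $\eta$ component of $\varpi$ is zero. It follows that $L\varpi$ is vertical, and so is $e^{tL}\dot\varrho=\dot\varpi-L\varpi$. The same argument, applied to $\dot\varrho$, shows that the $\eta$ component of $L\varpi$ is zero. This component is $-\omega'\cdot\p_vb'(0)$, where $\omega'$ is the remaining component of $\varpi$. As $\p_vb'(0)$ is onto, $\varpi=0$, a contradiction.

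By analyticity and compactness there is $k_0\ge1$ such that, for all unit Lagrangian forms $\alpha$, the function $\phi(t)=\alpha_t(\rho)\wedge\alpha$ satisfies
\[
\sum_{k\le k_0}|\phi^{(k)}(t)|\ge c\quad\text{on }[0,1]
\]
at $\rho=\rho_0$, and therefore for $\rho$ near $\rho_0$. These functions are also bounded in $C^{k_0+1}$. So $[0,1]$ splits into a bounded number of intervals, on each of which one derivative is bounded below. It follows that $\sup|\phi|\approx1$, that $|\{|\phi|\le\tau\}|\le C\tau^{1/k_0}$, and that $\phi$ takes each small value a bounded number of times. In particular $\psi(\Lambda\phi)$ has bounded variation, uniformly in $\Lambda\in\R$.

In each of its two time variables, $\Delta$ is a multiple of such a function $\phi$. This proves the first part of \eqref{pi}. Next, for any unit Lagrangian form $\alpha$, with $\alpha_t=\alpha_t(\kappa^j\rho)$,
\[
\sup_{t,s}|\Delta|\ge c\sup_t|S^*\alpha_t|\ge c\sup_t|\alpha_t\wedge(S^{-1})^*\alpha|\ge c|(S^{-1})^*\alpha| .
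\]
By the symplectic singular value decomposition, we can choose $\alpha$ so that $|(S^{-1})^*\alpha|$ is the product of the $n'$ largest singular values of $S$. This product dominates all minors of $S$. It therefore dominates $c\cJ$, because $\cJ$ is the modulus of the determinant of $\Pi^uS$ on the range of $\Pi^u$. So $\sup_s|\Delta(t_*,s)|\ge c\cJ$ for some $t_*$. Then $|\Delta(t_*,s)|\ge\sqrt\sigma\cJ$ outside a set of $s$ of measure $C\sigma^{1/(2k_0)}$. For the other $s$, the set $\{t:|\Delta|\le2\sigma\cJ\}$ has measure at most $C\sigma^{1/(2k_0)}$. This proves \eqref{pi}.

\medskip
We now insert $1=\pi+(1-\pi)$ in \eqref{form}.

\medskip
\noindent\underline{Step 3: near the conjugate times.}
Here we use $D'<D$. By Proposition \ref{P:disp}, interpolation and Young's inequality, for every interval $I\subset[0,1]$,
\[
\|T^\star(1_IF)\|_2\le C|I|^\theta\|1_IF\|_{L^{q'}L^{r'}},\qquad\theta=\frac1q\Big(1-\frac{D'}D\Big)\in\Big(0,\frac12\Big).
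\]
Let $P_0$ be the mean on $[0,1]$ and $P_k$, $k\ge1$, the dyadic martingale differences. We have $\int_If(s,\rho)ds=\sa T^\star(1_IF),\phi_\rho\da$ and $q'\le2$. So the resolution of the identity in \eqref{aw} gives
\[
(2\pi h)^{-n}\int\|P_kf(\cdot,\rho)\|^2_{L^2_s}\,d\rho\le C2^k\sum_{|I|=2^{-k}}\|T^\star(1_IF)\|_2^2\le C2^{k(1-2\theta)},
\]
where the sum is over dyadic intervals. The same bound holds for $g$.

For fixed $\rho$, view $\pi$ as an integral operator on $L^2(0,1)$. If $\phi$ has bounded variation, then $\|P_k\phi\|_{L^1}\le C2^{-k}\|\phi\|_{BV}$. Schur's test and the first part of \eqref{pi} give $\|P_k\pi P_l\|\le C2^{-(k+l)/2}$. The second part gives $\|P_k\pi P_l\|\le C\sigma^{c}$. By the Cauchy--Schwarz inequality in $\rho$, the contribution of $\pi$ to \eqref{form} is at most
\[
C\sum_{k,l\ge0}2^{(k+l)(\frac12-\theta)}\min\{2^{-(k+l)/2},\sigma^c\}\le C\sigma^{c'}=Ce^{-c'\gamma j}.
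\]

\noindent\underline{Step 4: away from the conjugate times.}
For fixed $t,s$, the contribution of $1-\pi$ is given by an operator $\mathcal K$ that is bounded on $L^2$, by \eqref{aw}. Up to negligible terms, its kernel with respect to $dz$ is
\[
\mathcal K(z^+,z^-)=(2\pi h)^{-n}\int\chi_j(1-\pi)\,U(j+t)\phi_\rho(z^+)\,\overline{U(s)\phi_\rho(z^-)}\,d\rho,
\]
with $\phi_\rho$ normalized in $L^2(dz)$. We will prove
\begin{equation}\label{kernel}
|\mathcal K(z^+,z^-)|\le Ch^{n'/2-n}e^{C_n\gamma j-\la_0j/4}.
\end{equation}
For small $\gamma$, this means that $\mathcal K:L^1(\mu)\to L^\infty$ has norm $O(e^{-\la_0j/8})$. Interpolation with $L^2$ and integration over $t,s\in[0,1]$ then complete the proof of the lemma.

We use the pointwise bound \eqref{CR}. Only points $\rho$ whose position is within a bounded distance of $z^-$ contribute. For them we may replace the flow of $p$ by $\kappa^t$, with $y$ frozen at the value given by $z^-$, both in \eqref{CR} and in $\Delta$ and $\cJ$. The errors are $O(he^{Cj})$, and they affect only the constants. After a translation in the variable $y/h$, the relevant $\sw$ lie in a bounded set.

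Put $\Sigma=dz_{j+t}(dz_{j+t})^\star$, and let $\Sigma'$ be its upper left $n'\times n'$ block. Since $\p_{z''}z'_{j+t}=0$ and $\p_{z''}z''_{j+t}=I$, the Cauchy--Binet formula gives $\det\Sigma\ge\det\Sigma'$. Also $\sa\Sigma^{-1}z,z\da\ge\sa\Sigma'^{-1}z',z'\da$. Hence, up to $O(1)$, the kernel is bounded by
\begin{equation}\label{gauss}
Ch^{-3n/2}\int_{|\Delta|\ge\sigma\cJ/2}\frac{(\det\Sigma')^{-1/4}}{\cJ}\exp\Big(-\frac ch|\Sigma'^{-1/2}(z^+-z_{j+t})'|^2-\frac ch|z^--z_s|^2\Big)\,d\sw,
\end{equation}
where the integral is restricted to the relevant $\sw$.

Consider the map $\Xi:\sw\mapsto(z'_{j+t},z_s,\zeta'')$. The modulus of its Jacobian is $|\Delta|/\cJ\ge\sigma/2$ on the domain of integration. By \eqref{shil}, its first two derivatives are $O(e^{2\gamma j})$. By the inverse function theorem, the domain is covered by $O(e^{C_n\gamma j})$ balls on each of which $\Xi$ is injective, with an inverse of Lipschitz constant $O(e^{C_n\gamma j})$.

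On each ball use $\Xi$ as the variable of integration. For fixed $\zeta''$, the integrand is negligible outside a set of diameter $h^{1/3}$. On that set $\Sigma'$ and $\cJ$ are constant up to a factor $2$, if $c_0$ is small. The Gaussian integral in $(z'_{j+t},z_s)$ is then $O(h^{(n+n')/2}(\det\Sigma')^{1/2})$, and $\zeta''$ ranges over a bounded set. So \eqref{gauss} is at most
\[
Ch^{n'/2-n}e^{C_n\gamma j}\sup\,\cJ^{-1}(\det\Sigma')^{1/4}.
\]
Finally, $dz'_{j+t}=(\p_\sw z'_{j+t})(\p\sw/\p\rho)$. The first factor is $O(e^{\gamma j})$, and the minors of the second are $O(\cJ)$. Thus $(\det\Sigma')^{1/2}\le Ce^{C_n\gamma j}\cJ$, and \eqref{kernel} follows from \eqref{J}. This proves Lemma \ref{L:log}, and with it Theorem C. \qed

\section{Examples and final comments}\label{S:ex}

\begin{proof}[Proof of Corollary \ref{C:cauchy}]
Let $\phi\in C_0^\infty([0,1)\times\Omega)$. Apply \eqref{S} to $\phi$ times a cutoff in time that increases to the indicator of $t>0$. This gives $\|\phi\|_{\cS}\le C(\|\phi(0)\|_2+\|\cL\phi\|_{\cN})$. Since $\|\phi(0)\|_2^2\le2\|\phi\|_{\cS}\|\cL\phi\|_{\cN}$, we get $\|\phi\|_{\cS}\le C\|\cL\phi\|_{\cN}$. So the functional $-\cL\phi\mapsto\sa\phi(0),\vf\da+\iint\phi\bar F$ has norm at most $C(\|\vf\|_2+\|F\|_{\cN})$ for the norm of $\cN$. By the Hahn--Banach theorem it is represented by some $u\in\cN^*=\cS$, which is the required solution.
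\end{proof}

\begin{example}[Nonlinear chains]
Write $x=(x_0,\dots,x_k)$ with $x_i\in\R^{p_i}$. Let $X_1,\dots,X_{p_0}$ be any frame for the directions $x_0$, and let
\[
X_0=b_0(x)\cdot\nabla_{x_0}+\sum_{i=1}^kb_i(x_{i-1},\dots,x_k)\cdot\nabla_{x_i},
\]
with each $\p b_i/\p x_{i-1}$ onto. The parabolic counterparts of these operators are studied in \cite{DM}. Both $\cD_{2i+1}$ and $\cD_{2i+2}$ are spanned by the directions $x_0,\dots,x_i$. So Theorem A applies, with $D=\sum(2i+1)p_i$. The operators \eqref{BG} in canonical form are the case of constant $X_j$ and linear $b_i$.
\end{example}

\begin{example}[Velocities on a surface]
Let $\Delta_v$ be a Laplace--Beltrami operator on a surface immersed in $\R^3$ by $b$, with nonzero second fundamental form. For $\p_t-i\Delta_v-b(v)\cdot\nabla_y$ we have $\nu=4$ and $D=12$. By Theorem C, the Strichartz estimates hold near a point if and only if the Gauss curvature of the immersion is negative there. In particular they fail for velocities on the sphere.
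\end{example}

\begin{proposition}\label{P:global}
Let $\Gamma_1,\dots,\Gamma_\ell$ be linearly independent real symmetric $m\times m$ matrices. Let $U(t)$ be the unitary group on $L^2(\R^{2m+\ell})$ defined by
\[
\p_tu=i\Delta_vu+v\cdot\nabla_yu+\sum_k\sa\Gamma_kv,v\da\,\p_{z_k}u ,
\]
and let $(q,r)$ be admissible for $D=4m+4\ell$. Then $\|U(t)\vf\|_{L^q(\R;L^r)}\le C\|\vf\|_2$ holds for all $\vf$ if and only if every nonzero real combination of the $\Gamma_k$ is indefinite.
\end{proposition}

\begin{proof}
Here \textbf{(H)} and \textbf{(G)} hold, $\nu=4$, and the stated condition is \textbf{(LC)}. The estimate gives the hypothesis of Theorem B, by Duhamel's formula and Minkowski's inequality.

Conversely, assume \textbf{(LC)}. The dilations $(\Lambda^2t,\Lambda v,\Lambda^3y,\Lambda^4z)$ extend \eqref{S} to all test functions, with the same constant. After a Fourier transform in $(y,z)$, the equation has a quadratic potential. So $U(t)$ preserves the dense class of Schwartz functions whose frequencies in $(y,z)$ are bounded. For $\vf$ in this class, apply \eqref{S} to $\theta(t)\chi(x/R)U(t)\vf$, where $\theta,\chi$ are cutoffs and $\|\theta'\|_{L^1}\le2$. Let $R\to\infty$, and then let $\theta\nearrow1$.
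\end{proof}

\begin{example}[The two conditions do not suffice in step eight]\label{E:eight}
Let $v,x,x',x''\in\R^2$ and $y\in\R^2$. Take $X_j=\p_{v_j}$ and
\[
X_0=v\cdot\nabla_x+x\cdot\nabla_{x'}+x'\cdot\nabla_{x''}+W_1(v)\p_{y_1}+W_2(x)\p_{y_2},
\]
where the quadratic forms $W_1,W_2$ have Hessians
\[
2W_1''=\begin{pmatrix}10&0\\0&-\epsilon\end{pmatrix},\qquad-2W_2''=\begin{pmatrix}30&\sqrt{126}\\ \sqrt{126}&5\end{pmatrix},\qquad\epsilon>0 .
\]
The variables $v,x,y_1,x',x'',y_2$ have weights $1,3,4,5,7,8$, and \textbf{(H)}, \textbf{(G)}, \textbf{(LC)} hold.

On functions $e^{-i(y_1+y_2)}\psi(v,x)$, the operator $\cL$ acts as $\p_t+iP$ with $P=-\Delta_v+iv\cdot\nabla_x+W_1+W_2$. The frequencies $\tau$ of this quadratic Hamiltonian solve $\det(\tau^4I-2\tau^2W_1''-2W_2'')=0$. For $\epsilon=0$ the determinant is $\prod_{k=1}^4(\tau^2-k)$. For small $\epsilon$ the eight roots are therefore real and distinct. So $P$ is metaplectically equivalent to a signed sum of harmonic oscillators, and it has a Schwartz eigenfunction $\psi$, with eigenvalue $E$. For a fixed cutoff $\chi$ near the origin, the function
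\[
u=\chi\,e^{-i(\Lambda^4y_1+\Lambda^8y_2+\Lambda^2Et)}\psi(\Lambda v,\Lambda^3x)
\]
satisfies $\|\cL u\|_{L^1L^2}\le C\Lambda^{-4}$ and $\|u\|_{L^qL^r}\ge c\Lambda^{-8/r}$, provided $\chi$ is independent of $(v,x)$ for small $(v,x)$. Hence \eqref{S} fails for every admissible pair.
\end{example}

\section{Appendix}\label{S:app}

\subsection{Results from the literature}
The theorem of Keel and Tao \cite{KT} states the following. If the operators $W(s)$ are uniformly bounded on $L^2$ and $\|W(s)W(s')^\star\|_{L^1\to L^\infty}\le C|s-s'|^{-D/2}$, then \eqref{KT} holds for every admissible pair.

By \cite{SN}, for a contraction $M$ of a Hilbert space there is a unitary $\mathbb U$ on a larger space such that $M^j$ is the compression of $\mathbb U^j$ for all $j\ge0$. By \cite{Ke}, an equilibrium of a smooth vector field has, for each finite $k$, locally invariant $C^k$ center-stable and center-unstable manifolds, tangent to the corresponding spectral subspaces.

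For the semiclassical calculus, G\aa rding's inequality, the WKB construction and Egorov's theorem we refer to \cite{Zw}. For a real $p$ bounded in $S(1)$, the error in Egorov's theorem at time $t$ is $O(he^{C|t|})$, see \cite{BR}. Let $\phi_\rho$ be the normalized Gaussian coherent state centered at $\rho\in T^*\R^n$. The anti-Wick quantization is
\begin{equation}\label{aw}
e^{aw}=(2\pi h)^{-n}\int e(\rho)\sa\cdot,\phi_\rho\da\phi_\rho\,d\rho,\qquad 1^{aw}=I,\qquad\|e^{aw}\|\le\sup|e| .
\end{equation}
For smooth $e$ it is a pseudodifferential operator with principal symbol $e$, microsupported in $\supp e$, and microlocally equal to $I$ on open sets where $e=1$.

Combescure and Robert \cite{CR} proved the following for every $K$. Up to an error $O(h^{(K+1)/2}e^{C_K|t|})$ in $L^2$, the state $U(t)\phi_\rho$ is obtained from $(1+\sum_{k=1}^Kh^{k/2}P_k)$ times the standard Gaussian. One applies to it the metaplectic operator of the linearized flow, the dilation by $\sqrt h$, the translation to the point $(z_t,\zeta_t)$ of the trajectory, and a phase factor. The $P_k$ are polynomials of degree at most $3k$, with coefficients $O(e^{C_K|t|})$.

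Put $\Sigma_t=dz_t(dz_t)^\star$. The linearized flow is the product of a shear in the fibers, the dilation by $\Sigma_t^{1/2}$, and a unitary matrix. The last factor preserves the span of the Hermite functions of any given degree. If $p$ and $\rho$ have bounded frequency, the error is frequency localized, and can be estimated in $L^\infty$ at the cost of a factor $h^{-n/2}$. Consequently, for every $K$ and $|t|\le c_K\log(1/h)$,
\begin{equation}\label{CR}
|U(t)\phi_\rho(z)|\le Ch^{-n/4}(\det\Sigma_t)^{-1/4}\exp\Big(-\frac{\sa\Sigma_t^{-1}(z-z_t),z-z_t\da}{4h}\Big)+Ch^K .
\end{equation}

\subsection{A Littlewood--Paley inequality}

\begin{lemma}\label{L:LP}
Let $\beta\in C_0^\infty(\R^n\setminus0)$ and $1<p\le2$. For $f$ supported near $0$,
\[
\sum_h\big(\|\beta_hf\|_p^2+\|\beta_h^\star f\|_p^2\big)\le C\|f\|_p^2,
\]
where the sum is over small dyadic $h$.
\end{lemma}

\begin{proof}
Put $d(x,\exp(\tau\cdot Y)x)=\max|\tau_i|^{1/(a_i+1)}$. By \eqref{frame} and \cite{NSW}, this is a quasi-distance, and its balls of radius $h$ have measure comparable to $h^{|a|+n}$. The kernel of $\beta_h$ is $h^{-|a|-n}\check\beta(h^{-a-1}\tau)$ times a fixed smooth function. Lemma \ref{L:chart}, applied at the scale $d$, gives $|Y_i\tau_l|\le Cd^{(a_l-a_i)_+}$ in either variable. So the kernel and its derivatives along the fields $hZ_i$ are $O(h^{-|a|-n}(1+d/h)^{-K})$ for every $K$. Its integral in either variable is $O(h)$, because $\int\check\beta=0$.

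Under these conditions the Cotlar--Stein lemma bounds $\sum\pm\beta_h$ on $L^2$, uniformly in the signs. The Calder\'on--Zygmund theory on spaces of homogeneous type \cite{CW} extends the bound to $L^p$, $1<p<\infty$. The lemma follows from the inequalities of Khintchine and Minkowski.
\end{proof}

\end{document}
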